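# A short proof of cyclic sieving for circular Dyck paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson, Linusson and Potka proved that circular Dyck paths of any height and width, counted by major index, exhibit cyclic sieving under rotation of the area sequence. We give a short elementary proof that uses no enumeration formula and no $q$-binomial coefficients. Deleting all peaks of a path gives a recurrence for the value of the generating function at a root of unity, and after rescaling, this recurrence does not depend on the root. The same argument proves the refinement by number of valleys that those authors proposed.

## 1. The theorem

For $n,w\ge 1$, a *circular Dyck path* of height $n$ and width $w$ is an integer sequence $a=(a_1,\dots,a_n)$, indexed modulo $n$, with
$$0\le a_i\le w-1,\qquad a_{i+1}\le a_i+1\qquad\text{for all } i.$$
These sequences form the set $\mathrm{CDP}(n,w)$. The cyclic group $C_n=\langle\alpha\rangle$ acts on it by shifting the indices. A *valley* of $a$ is an index $i\in\{1,\dots,n\}$ with $a_{i+1}\le a_i$. Let $\mathrm{CDP}(n,w;k)$ be the subset with exactly $k$ valleys, where $1\le k\le n$.

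The lattice path of $a$ is the word of length $2n$
$$b(a)=D^{z_1}U\,D^{z_2}U\cdots D^{z_n}U,\qquad z_i=a_{i-1}+1-a_i .$$
(In [2], $U$ and $D$ are written $1$ and $0$.) The *major index* of a word $b_1\cdots b_N$ is the sum of all $i<N$ with $b_ib_{i+1}=UD$. Put
$$f_{n,w;k}(q)=\sum_{a\in \mathrm{CDP}(n,w;k)}q^{\operatorname{maj} b(a)},\qquad f_{n,w}(q)=\sum_{k=1}^n f_{n,w;k}(q).$$
Thus $f_{n,w}$ is the polynomial called $|\mathrm{CDP}(n,w)|_q$ in [2].

A triple $(X,C_n,f)$ exhibits the *cyclic sieving phenomenon* (CSP) [7] if $\alpha^r$ has exactly $f(e^{2\pi i r/n})$ fixed points in $X$, for every integer $r$.

**Theorem 1** (Alexandersson–Linusson–Potka [2]). *For all $n,w\ge1$, the triple $(\mathrm{CDP}(n,w),C_n,f_{n,w})$ exhibits the CSP.*

We prove the following statement, from which Theorem 1 follows by summing over $k$.

**Theorem 2.** *For all $n,w\ge1$ and $1\le k\le n$, the triple $(\mathrm{CDP}(n,w;k),C_n,f_{n,w;k})$ exhibits the CSP.*

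### Previous work

The only earlier proof of Theorem 1 that I know is the one in [2, §§3–4]. It first writes $f_{n,w}$ as a signed double sum of $q$-binomial coefficients, using iterated path bijections and inclusion–exclusion. It then applies the $q$-Lucas theorem, sorts the terms into nine cases, and recombines the six sums that survive. The refinement by valleys is proposed in the last section of [2], on the basis of computer experiments. I know of no earlier proof of it.

There are several related results. Krattenthaler and Mohanty [6] enumerated paths between two parallel lines by major index and descents. Ahlbach and Swanson [1] proved cyclic sieving for words of fixed content and cyclic descent type, without confinement to a strip. Gossow [5] develops the general relation between this kind of cyclic sieving and $q$-Gauss congruences.

### What is new

Section 2 proves Theorem 2 directly from the definitions. It needs neither the closed formula nor its evaluation, and it never computes the number of fixed points. Its only algebraic input is
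$$\prod_{i=0}^{m-1}(1-\zeta^it)=1-t^m\qquad(\zeta\text{ a primitive $m$th root of unity}).\tag{1}$$

Two of the tools are known. The effect of rotation on the major index, and its use to prescribe the last letter of a word, appear for example in [1]. Inserting and deleting peaks is the basis of Bressoud's "volcanic uplift" [4]. For cyclic words, the deletion is called 10-elimination [8].

In [2] the sieving polynomial is also given in closed form. Section 3 gives a short independent proof of that formula, so this version of the theorem is covered too. The proofs of Theorems 1 and 2 do not use Section 3.

## 2. The proof

The root of unity $\zeta=e^{2\pi ir/n}$ has order $m=n/\gcd(n,r)$. The sequences fixed by $\alpha^r$ are the $m$-fold repetitions of the elements of $\mathrm{CDP}(n/m,w)$, and repetition multiplies the number of valleys by $m$. So we must show that, for every root of unity $\zeta$ of order $m\mid n$,
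$$f_{n,w;k}(\zeta)=\begin{cases}f_{n/m,\,w;\,k/m}(1)&\text{if } m\mid k,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$

**Loops.** A *loop* is a closed walk on $\mathbb Z$ with steps $U=+1$ and $D=-1$. It is specified by its starting height and its word. If it has $2n$ steps, we number steps and vertices modulo $2n$, so that vertex $i$ lies between steps $i$ and $i+1$. Vertex $i$ is a *peak* if these two steps are $UD$, and a *trough* if they are $DU$. Let $\sigma(b)\in\mathbb Z/2n\mathbb Z$ be the sum of the peaks of the loop $b$.

Let $\mathcal L(n,k,w)$ be the set of loops with $2n$ steps and $k$ peaks that stay in $[0,w]$. Fix $\zeta$ of order $m$. Whenever $m\mid n$, give such a loop the *weight* $\zeta^{\sigma(b)}$, and put
$$F_\zeta(n,k,w)=\sum_{b\in\mathcal L(n,k,w)}\zeta^{\sigma(b)} .$$

Circular Dyck paths correspond bijectively to the loops in $[0,w]$ that end in $U$. The loop of $a$ starts at height $a_n+1$ and has word $b(a)$. Conversely, $a_i$ is the height at which the $i$th $U$ begins. The index $i$ is a valley of $a$ exactly when the $i$th $U$ ends in a peak. Also $\sigma\equiv\operatorname{maj}\pmod{2n}$, since a peak at vertex $2n$ contributes $0$. Hence $f_{n,w;k}(\zeta)$ is the total weight of the loops in $\mathcal L(n,k,w)$ that end in $U$.

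### Step 1. Flip

Turn a loop upside down by the map $h\mapsto w-h$ on heights. This exchanges peaks with troughs, and loops ending in $U$ with loops ending in $D$.

The maximal cyclic runs of $U$'s pair each trough with the next peak, and their lengths add up to $n$. So there are as many troughs as peaks, and the two sums of positions differ by $n$ modulo $2n$. Since $\zeta^n=1$, the flip is a weight-preserving involution of $\mathcal L(n,k,w)$. Therefore
$$F_\zeta(n,k,w)=2f_{n,w;k}(\zeta).\tag{3}$$

### Step 2. Rotate

Starting a loop one step earlier adds $1$ to the position of every peak. This operation permutes $\mathcal L(n,k,w)$ and multiplies every weight by $\zeta^k$. Therefore
$$F_\zeta(n,k,w)=0\quad\text{unless } m\mid k.\tag{4}$$
With (3), this gives the second case of (2).

From now on let $m\mid k$. Then rotation preserves weights.

### Step 3. Delete the peaks

Suppose $k<n$ and $w\ge1$. Put $\ell=n-k$, which is a positive multiple of $m$. Call a step *free* if neither of its ends is a peak. Every loop in $\mathcal L(n,k,w)$ has $2\ell$ free steps.

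By rotation, the total weight $S$ of the loops whose $i$th step is free does not depend on $i$. Summing over $i$ gives
$$2nS=2\ell\,F_\zeta(n,k,w).\tag{5}$$

We compute $S$ from the loops whose last step is free. If $u_1,\dots,u_{2\ell}$ are the free steps of such a loop $b$, then
$$b=(UD)^{c_0}\,u_1\,(UD)^{c_1}\,u_2\cdots(UD)^{c_{2\ell-1}}\,u_{2\ell}\tag{6}$$
for unique $c_i\ge0$. Regard $u=u_1\cdots u_{2\ell}$ as a loop with the same starting height as $b$. The map $b\mapsto(u,c)$ is a bijection onto the pairs satisfying

* (a) $c_i\ge1$ whenever $i$ is a peak of $u$, and $\sum_i c_i=k$;
* (b) $u$ stays in $[0,w-1]$.

Indeed, (a) says exactly that the displayed factors $UD$ in (6) account for all the peaks of $b$, and that there are $k$ of them. Given (a), the loop $b$ has the same minimum height as $u$. Its maximum height is exactly one greater, because $u$ attains its maximum at a peak. So $b$ stays in $[0,w]$ if and only if (b) holds.

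If the $j$th factor $UD$ of (6) lies in the block $(UD)^{c_i}$, its peak is at position $i+2j-1$. Hence
$$\sigma(b)\equiv k^2+\sum_i ic_i\pmod{2n},$$
and $b$ has weight $\prod_i\zeta^{ic_i}$.

Now fix $u$, with $p$ peaks, and sum the weights over all $c$ satisfying (a). Each $c_i$ contributes a geometric series, so by (1) the sum is
$$[t^k]\ \frac{\prod_{i\text{ a peak of }u}(\zeta^it)}{\prod_{i=0}^{2\ell-1}(1-\zeta^it)}=\zeta^{\sigma(u)}\,[t^{k-p}]\,(1-t^m)^{-2\ell/m}.$$
Here $[t^d]$ extracts the coefficient of $t^d$, which is $0$ for $d<0$. Summing over $u$ and using (5), we obtain
$$F_\zeta(n,k,w)=\frac n\ell\sum_{p=1}^{\ell}F_\zeta(\ell,p,w-1)\;[t^{k-p}]\,(1-t^m)^{-2\ell/m}.\tag{7}$$

### Step 4. Rescale

For $1\le K\le N$ and $w\ge0$, put $G(N,K,w)=F_\zeta(mN,mK,w)$. Only the terms with $p=mP$ contribute to (7). So for $K<N$ and $w\ge1$,
$$G(N,K,w)=\frac{N}{N-K}\sum_{P=1}^{N-K}G(N-K,P,w-1)\;[t^{K-P}]\,(1-t)^{-2(N-K)}.\tag{8}$$
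The remaining values are
$$G(N,K,0)=0,\qquad G(N,N,w)=2w.\tag{9}$$
The first holds because no step fits in $[0,0]$. For the second, a loop with $2n$ steps and $n$ peaks zigzags along one of $w$ edges, starting at either end. Its peaks are all the odd vertices or all the even vertices. Thus $\sigma\equiv n^2$ or $n^2+n$, and its weight is $1$.

Equations (8) and (9) determine $G$ by induction on $w$, and they involve neither $\zeta$ nor $m$. So $G$ is the same for $\zeta$ as for the root of unity $1$:
$$F_\zeta(mN,mK,w)=F_1(N,K,w).$$
By (3), this is the first case of (2). Theorems 2 and 1 follow. $\qquad\blacksquare$

**Remark.** The cancellation does not take place within the orbits of $\alpha$. The orbit of $(1,0,0,0)$ in $\mathrm{CDP}(4,2)$ is free, but its major indices are $11,9,7,8$, so it contributes $-2$ at $q=-1$. The flip removes this difficulty by passing to all loops, which can be rotated one step at a time.

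## 3. The closed form of the polynomial

Write ${N\brack r}$ for the $q$-binomial coefficient, taken to be $0$ unless $r$ is an integer with $0\le r\le N$. The following formula is from [2]; see also [6]. We verify it by checking a recurrence and its boundary conditions, a classical method for sums of this type (compare [3]).

**Proposition 3.** *With $\delta=w+2$,*
$$f_{n,w}(q)=\sum_{j=1}^w\sum_{s\in\mathbb Z}q^{s^2\delta+s(j+1)}\left({2n-1\brack n-1-\delta s}-{2n-1\brack n+j+\delta s}\right).$$

*Proof.* Fix $j\in\{1,\dots,w\}$. Let $X_N(h)$ and $Y_N(h)$ be the sums of $q^{\operatorname{maj}(bU)}$ and $q^{\operatorname{maj}(bD)}$, respectively, over the $N$-step walks $b$ from $j$ to $h$ that stay in $[0,w]$. The loops that start at height $j$ and end in $U$ contribute $X_{2n-1}(j-1)$ to $f_{n,w}(q)$.

Splitting according to the last step of $b$ gives, for $N\ge1$ and $0\le h\le w$,
$$\begin{aligned}X_N(h)&=X_{N-1}(h-1)+Y_{N-1}(h+1),\\ Y_N(h)&=q^NX_{N-1}(h-1)+Y_{N-1}(h+1).\end{aligned}\tag{10}$$
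The values for $0\le h\le w$ are determined by (10) and three conditions:

1. $X_0(h)$ and $Y_0(h)$ equal $1$ for $h=j$, and $0$ for the other $h\in[0,w]$;
2. $X_N(-1)=0$;
3. $Y_N(w+1)=0$.

For any integer $c$, the pair
$$Z^c_N(h)=\left({N\brack r},\ q^r{N\brack r}\right),\qquad r=\frac{N+h-c}{2},$$
satisfies (10), by the two $q$-Pascal identities
$${N\brack r}={N-1\brack r-1}+q^r{N-1\brack r}=q^{N-r}{N-1\brack r-1}+{N-1\brack r}.$$
Put $c_s=j+2s\delta$, $c'_s=-2-c_s$ and $\varepsilon_s=s^2\delta+s(j+1)$. We claim that
$$\bigl(X_N(h),Y_N(h)\bigr)=\sum_{s\in\mathbb Z}q^{\varepsilon_s}\Bigl(Z_N^{c_s}(h)-Z_N^{c'_s}(h)\Bigr)\qquad(0\le h\le w).\tag{11}$$
The right side is a finite sum and satisfies (10), so it is enough to check the three conditions for it.

1. The only one of the numbers $c_s,c'_s$ that lies in $[0,w]$ is $c_0=j$, and $\varepsilon_0=0$.
2. At $h=-1$, the values of $r$ belonging to $c_s$ and $c'_s$ add up to $N$. So the first components cancel, by the symmetry ${N\brack r}={N\brack N-r}$.
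3. At $h=w+1$, the values $r,r'$ belonging to $c_s$ and $c'_{s-1}$ add up to $N$. Moreover $r-r'=\delta-1-j-2s\delta=\varepsilon_{s-1}-\varepsilon_s$. So $q^{\varepsilon_s+r}{N\brack r}=q^{\varepsilon_{s-1}+r'}{N\brack r'}$, and the second components cancel.

This proves (11). Now take $N=2n-1$ and $h=j-1$ in its first component, and sum over $j$. $\qquad\blacksquare$

## References

[1] C. Ahlbach and J. P. Swanson, *Refined cyclic sieving on words for the major index statistic*, European J. Combin. 73 (2018), 37–60.

[2] P. Alexandersson, S. Linusson and S. Potka, *The cyclic sieving phenomenon on circular Dyck paths*, Electron. J. Combin. 26(4) (2019), P4.16; arXiv:1903.01327. Section numbers and descriptions here refer to the arXiv version. The journal version has a corrigendum and an erratum from 2020, which I have not consulted. No result of [2] is used above.

[3] G. E. Andrews, R. J. Baxter and P. J. Forrester, *Eight-vertex SOS model and generalized Rogers–Ramanujan-type identities*, J. Stat. Phys. 35 (1984), 193–266.

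[4] D. M. Bressoud, *Lattice paths and the Rogers–Ramanujan identities*, in: Number Theory, Madras 1987, Lecture Notes in Math. 1395, Springer, 1989, 140–172.

[5] F. Gossow, *Polynomial and combinatorial analogues of Gauss congruence*, arXiv:2410.05678.

[6] C. Krattenthaler and S. G. Mohanty, *On lattice path counting by major index and descents*, European J. Combin. 14 (1993), 43–51.

[7] V. Reiner, D. Stanton and D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.

[8] D. Yoshihara, F. Yura and T. Tokihiro, *Fundamental cycle of a periodic box-ball system*, J. Phys. A 36 (2003), 99–121; arXiv:nlin/0208042.
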